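\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\du}{\partial_{\vartriangle}R}
\newcommand{\epf}{\hfill{$\square$}\medskip}

\begin{document}

\title{Product formulas for symmetric tilings of rigid regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we attach to a symmetric region on the triangular lattice, with or without holes, a non-negative integer called its defect. We prove that if the defect is zero, the number of lozenge tilings invariant under a given rotation is a product of hyperfactorials of linear functions of the side-lengths. For central symmetry the defect is found by counting the sides on each lattice line. The criterion gives a common reason for the product formulas for ordinary, cyclically symmetric, self-complementary and cyclically symmetric self-complementary plane partitions, and for those for symmetric fern-cored hexagons. It also points to new families. We work one out explicitly: the centrally symmetric tilings of a hexagon with a six-pointed star removed.
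\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is Ciucu's enumeration \cite{fern} of the centrally symmetric lozenge tilings of a hexagon with a fern removed. Their number is a product of hyperfactorials, and after normalization it is the square root of the total number of tilings. The conjectured extension of this square root law was proved by Lai \cite{LaiC} and by Byun \cite{Byun}. It is now one of several shuffling theorems, which evaluate the ratio of the tiling numbers of two regions (see also \cite{CLR,snow}). Such theorems do not say why the individual numbers are products.

That question is an old one. Four of the symmetry classes of boxed plane partitions are defined by rotations of a hexagon. Their product formulas were proved, by different methods, by MacMahon \cite{MacM}, Andrews \cite{And}, Stanley \cite{Sta} and Kuperberg \cite{Kup}. Product formulas were later found for hexagons with various carefully placed holes (see e.g. \cite{CEKZ,fv,CF}), one family at a time. The problem of characterizing the regions with nice formulas is raised, for volume generating functions, in \cite[Problem 2]{LaiP}.

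We give a sufficient condition that applies to arbitrary regions and to all four rotation classes, and that can be checked without knowing the formula. A region determines three flags in a vector space, and its symmetries act on these flags. The condition is that the flags have no deformation compatible with the symmetries. The flags of a region with a hole can always be deformed, but a symmetry can rule out every deformation. This suggests why holes have had to be placed with such care.

The proof combines several known ideas. Quotient graphs are used as in \cite{Kup}. The passage from tilings to vector bundles extends the work of Cook and Nagel \cite{CN} on syzygy bundles, and uses Klyachko's description of toric bundles \cite{Kly}. Our way of counting sides is that of Kenyon and Okounkov \cite{KO}. The determinants of Section 4 are the tau functions of Schlesinger transformations \cite{JM}. Rigidity is an equivariant version of the notion studied by Katz \cite{Katz}, and the last step of the proof is a second-order form of the Ore--Sato argument \cite{Sato}.

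\section{Statement of main results}

A {\it region} $R$ is a finite set of unit triangles glued along their common edges. Some common edges may be left unglued (slits), and lozenges may cover only glued edges. A lattice vertex is counted once for each fan of glued triangles around it, so that $R$ is a surface with boundary. We call $R$ {\it irreducible} if it is connected, has more than two triangles, and each glued edge is covered in some tiling. Any tileable region falls into irreducible regions and single lozenges when it is cut along the edges that are never covered. An irreducible region has no $60^\circ$ corners.

Let $G$ be a group of rotations of $R$, of order $1$, $2$, $3$ or $6$, and let $\M_G(R)$ be the number of $G$-invariant tilings. We write $\M$ when $|G|=1$ and $\M_\odot$ when $|G|=2$. For even $|G|$ we make two conventions.
\begin{itemize}
\item The center is not the midpoint of a glued edge. This loses nothing: by parity, such an edge is covered in all the symmetric tilings or in none, so we may remove its lozenge or slit it.
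\item If the center is an interior vertex, we regard it as a {\it puncture}.
\end{itemize}
Each bounded face of the dual graph gets a {\it sign}. It is $(-1)^{k+1}$ for a face with $2k$ edges, except that for even $|G|$ the central face has sign $-1$.

The {\it multiplicity} $m_\ell$ of a lattice line $\ell$ is the sum of three numbers:
\begin{itemize}
\item the number of sides of $R$ on $\ell$;
\item the number of $240^\circ$ and $360^\circ$ corners on $\ell$ that have no side along $\ell$;
\item the number of punctures on $\ell$.
\end{itemize}
The {\it lines of $R$} are those with $m_\ell>0$. We will see that the multiplicities in each of the three directions have the same sum $d$.

Let $S\supset G$ be a group of symmetries of $R$. Use coordinates $y_1+y_2+y_3=0$ in which the lattice lines are $y_j\in c_j+\Z$ and the up-pointing triangles have the form $\{y_j\geq u_j,\ j=1,2,3\}$. Choose the origin to be fixed by $S$, with $c_j\in\frac16\Z$. If $\ell$ is the line $y_j=\lambda_\ell$, the vector $\lambda=(\lambda_\ell)$ records the positions of the lines of $R$. The side-lengths are linear functions of it.

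Two $S$-symmetric regions have the same {\it shape} if a homeomorphism of the plane commuting with $S$ takes one region to the other and lines to lines. We require it to preserve the directions, the order and the multiplicities of the lines, and the signs of the holes.

Let $\h(n)=0!\,1!\cdots(n-1)!$, extended to real $x\geq0$ by Barnes' function, so that $\h(x+1)=\Gamma(x+1)\h(x)$. We say that $\M_G$ {\it has a product formula} on a shape if the following holds. The regions of that shape with $\M_G>0$ fall into finitely many classes, each defined by confining $\lambda$ to a coset of a lattice and to a rational polyhedron, and on each class
\begin{equation}
\M_G(R)=e^{Q(\lambda)}\prod_{i=1}^r\h(L_i(\lambda))^{k_i}.
\label{eba}
\end{equation}
Here $Q$ is a polynomial of degree at most two, the $L_i$ are rational affine functions, and $k_i\in\frac12\Z$. Factorials and linear factors are quotients of hyperfactorials, so they are included. The congruence conditions are needed already for self-complementary plane partitions.

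We state first the case of central symmetry.

\begin{theo}
\label{tba}
Let $R$ be an irreducible, centrally symmetric region, and let $S$ be generated by the half-turn. Let $m_0$ be the sum of the multiplicities of the lines through the center.

{\rm(a)} Take $G=S$. If $\sum_\ell m_\ell^2=d^2-d+m_0$, then $\M_\odot$ has a product formula on the shape of $R$.

{\rm(b)} Take $G$ trivial. If $\sum_\ell m_\ell^2=d^2+d-m_0$, then $\M$ has a product formula on the shape of $R$.
\end{theo}

For general $S$ we need some linear algebra. Let $\du$ consist of the closed boundary edges that belong to up-pointing triangles of $R$, together with the puncture, if there is one. Let $\mathcal L$ be the local system of infinite cyclic groups whose monodromy around each face is its sign. Set
\[
V=H_1(R,\du;\mathcal L),
\]
and let $F_j^k\subset V$ be the image of the homology of the part of $R$ where $y_j\geq k$. We will see that $V$ has rank $d$, and that the $F_j^k$ form three flags whose graded pieces have ranks $m_\ell$. Let $\fg=\mathfrak{sl}(V\otimes\C)$, and let $\fp_j\subset\fg$ be the stabilizer of the $j$th flag. The group $S$ acts on $\fg$ and permutes the $\fp_j$ (see Section 3). The {\it defect} is
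\begin{equation}
\delta=\dim\Big(\bigoplus_{j=1}^3\fg/\fp_j\Big)^{S}-\dim\fg^{S}.
\label{ebb}
\end{equation}
It depends only on the shape.

\begin{theo}
\label{tbb}
Let $R$ be an irreducible region, $S$ a group of symmetries of $R$, and $G\subset S$ a group of rotations. Then $\delta\geq0$, and $\delta$ does not increase when $S$ is enlarged. If $\delta=0$, then $\M_G$ has a product formula on the shape of $R$.
\end{theo}

\noindent\textsc{Remark 1.} A hexagon has $d=2$ and six lines of multiplicity one, so $\delta=0$ even for trivial $S$. A punctured hexagon has $d=m_0=3$ and nine such lines. A hexagon with a central slit or rhombic hole has $d=4$, $m_0=2$ and $\sum m_\ell^2=14$. Both satisfy Theorem \ref{tba}(a). Thus all four rotation classes of plane partitions have defect zero.

A hexagon with a centrally symmetric fern of $2k$ lobes has $d=m_0=2k+2$. Besides the axis of the fern, it has $2k-1$ lines of multiplicity two and eight of multiplicity one. Hence $\sum m_\ell^2=d^2$, and {\it both} parts of Theorem \ref{tba} apply, whatever the number of lobes.

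\medskip
\noindent\textsc{Remark 2.} Let $S$ be generated by three mirrors perpendicular to the lattice lines, and let all signs be $+1$. Suppose $V\otimes\C$ contains the trivial, sign and two-dimensional representations $a$, $b$ and $c$ times. For a horizontal line $\ell$, let $m_\ell^\pm$ be the dimensions of the eigenspaces of the vertical mirror on the corresponding graded piece. Then \eqref{ebb} becomes
\[
\delta=1+c(a+b)-\tfrac12\Big(a^2+b^2+\sum_{\ell\text{ horizontal}}\big((m^+_\ell)^2+(m^-_\ell)^2\big)\Big).
\]
For instance, remove from a hexagon four up-pointing triangles of even sides, one at the center and three on the mirrors (compare \cite{CF}). In general position $(a,b,c)=(0,2,2)$ and the last sum is $6$, so $\delta=0$.

\medskip
Our last result concerns a family that we have not found in the literature, and to which the criterion leads. Let $R(n;s)$ be the hexagon $\{|y_j|\leq n_j\}$ with the union of the triangles $\{y_j\geq-s_j\}$ and $\{y_j\leq s_j\}$ removed. We assume that all twelve lines are lattice lines, and that
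\[
n_j<n_k+n_l,\qquad s_j<s_k+s_l<n_j\qquad\text{for }\{j,k,l\}=\{1,2,3\}.
\]
The hole is then a six-pointed star. The multiplicities are $1,2,2,1$ in each direction, so $d=6$, $m_0=0$ and $\sum m_\ell^2=30$. The equality in Theorem \ref{tba}(a) holds, while the one in (b) does not.

\begin{theo}
\label{tbc}
Suppose that $D=(n_1+n_2+n_3)/2$ is an integer and that $n_j+s_j\leq D$ for all $j$. Set $s=s_1+s_2+s_3$. Then
\begin{equation}
\M_\odot(R(n;s))=\h(D)^2\,\h(s)\prod_{j=1}^3
\frac{\h(D-n_j+s_j)\,\h(D-n_j-s_j)\,\h(s-2s_j)}{\h(n_j+s_j)\,\h(n_j-s_j)\,\h(2s_j)}.
\label{ebc}
\end{equation}
\end{theo}

For example, $n_j=4$ and $s_j=1$ give $100$ tilings, as a direct count of lattice paths confirms. At $s_j=0$ the right hand side is Stanley's formula \cite{Sta} for self-complementary plane partitions in a box with even sides.

\section{From tilings to flags}

In this section $R$ is connected, has equally many triangles of the two orientations, and has no $60^\circ$ corners. Let $G_0\subset G$ be the largest subgroup of odd order. Set $\nu=1$ if $|G|$ is odd and $\nu=2$ otherwise. We assume that $G$ acts freely on the triangles, which is the case whenever $\M_G(R)>0$.

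\begin{lem}
\label{lca}
The glued edges can be given $G_0$-invariant signs whose product around each face is the sign of that face, with the following property. If $K:\Z^{\triangledown}\to\Z^{\vartriangle}$ is the signed adjacency matrix, its restriction to the $G_0$-invariants has determinant $\pm\M_G(R)^\nu$. Moreover, $\det K\neq0$ if $\M_G(R)>0$.
\end{lem}

{\it Proof.} Invariant tilings are the perfect matchings of the quotient of the dual graph by $G$. Give this plane graph a Kasteleyn orientation \cite{Kas} and lift it. Call an edge positive if it points away from its up-pointing triangle.

The restriction of $K$ to the invariants is the signed bipartite adjacency matrix of the quotient if $|G|$ is odd, and its skew adjacency matrix if $|G|$ is even. This gives the determinant. The product around a face with $2k$ edges is $(-1)^{k+1}$, except for the central face when $|G|$ is even. That face covers its image an even number of times, so the product is $(-1)^k$, and $k$ is odd because the half-turn exchanges the two orientations.

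Signs with the same products around the faces give the same $|\det K|$. Hence $|\det K|$ is $\M(R)$ or $\M_\odot(R)^2$, and the last claim follows. \epf

We use these edge signs to realize $\mathcal L$. Let $x_1,x_2,x_3$ be homogeneous coordinates on $\PP^2$ over $\Z$, and let $\PP^1$ be the line $x_1+x_2+x_3=0$. Monomials $x^u$ with $u\in c+\Z^3$ are allowed; they share the formal factor $x^c$.

\begin{lem}
\label{lcb}
The group $V$ is free. The $F_j^k$ are direct summands, $F_j^k/F_j^{k+1}$ has rank $m_\ell$ for $\ell=\{y_j=k\}$, and $\sum m_\ell\lambda_\ell=0$.

Let $E_\lambda$ be the bundle on $\PP^1$ whose sections are the $V^*$-valued expressions of degree $0$ that have poles only at the points $x_j=0$, and whose restrictions to $F_j^k$ have order at least $k$ at $x_j=0$. Then $H^0(E_\lambda(-1))\cong\ker K$ and $H^1(E_\lambda(-1))\cong\operatorname{coker}K$ as $G_0$-modules.
\end{lem}

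{\it Proof.} Consider the vertices, edges and triangles $\sigma$ of $R$ that are not in $\du$. Each such edge lies in exactly one down-pointing triangle of $R$. Let $u(\sigma)\in c+\Z^3$ be obtained by rounding down the coordinates of the center of $\sigma$. The sum $|u(\sigma)|$ of its entries is $0$ for vertices, $-1$ for edges and up-pointing triangles, and $-2$ for down-pointing triangles. If $\sigma$ is a face of $\sigma'$, then $u(\sigma)\geq u(\sigma')$.

Form the complex $\mathcal C^0\to\mathcal C^1\to\mathcal C^2$ on $\PP^2$ with
\[
\mathcal C^i=\bigoplus_{\dim\sigma=i}\cO(-|u(\sigma)|).
\]
Its entries are the incidence numbers, twisted by $\mathcal L$, times $x^{u(\sigma)-u(\sigma')}$.

We claim that every fibre of $\mathcal C$, in every characteristic, has cohomology only in degree $1$. The set where this fails is closed and torus-invariant, so it is enough to examine a fixed point, say $x_1=x_2=0$. There the complex splits according to $(u_1,u_2)$. A summand involves those of the following cells that are present: the copies of a vertex $p$, an up-pointing triangle $T$ with corner $p$, its edges $e,e'$ through $p$, its third edge $e''$, and the triangle $T'$ across $e''$.

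The triangle $T$ is glued along $e$ or $e'$, and that edge maps to $\pm T$. The edge $e''$ maps to $\pm T'$ modulo $T$. So the second differential is onto. A copy of $p$ that is present is either interior, or its fan has three or five triangles and begins and ends with down-pointing ones. In both cases it is an endpoint of $e$ or $e'$, so the first differential is injective. This proves the claim, and the cohomology of $\mathcal C$ is a vector bundle $E$.

At a general point of $x_j=0$, the fibre of $\mathcal C$ is the associated graded of the cochain complex of $(R,\du)$ filtered by $u_j$. The graded pieces therefore have free cohomology, concentrated in degree $1$. It follows that $V$ is free and that the $F_j^k$ are summands. Writing a section as $\sum f_\sigma x^{u(\sigma)}\sigma$ shows that $E|_{\PP^1}=E_\lambda$. Also
\[
-\textstyle\sum m_\ell\lambda_\ell=\deg E=3\,\#\triangledown-\#{\vartriangle}-2\,\#\triangledown=0,
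\]
where for the moment $m_\ell$ denotes the rank of the graded piece.

This rank is the number of edges minus the number of other cells with $u_j=k$. Take $\ell$ horizontal, and distribute this count among the vertices $p$ on $\ell$. A vertex receives:
\begin{itemize}
\item $-1$ if $p\notin\du$;
\item $+1$ if its fan contains the down-pointing triangle directly above it;
\item $+\frac12$ or $-\frac12$ for each horizontal boundary edge at $p$, according as that edge belongs to a down-pointing or an up-pointing triangle.
\end{itemize}
Inspecting the possible fans, one finds the total $\frac12$ for each side along $\ell$ that ends at $p$. The total is $1$ at a puncture, and at a $240^\circ$ or $360^\circ$ corner with no side along $\ell$. It is $0$ in all other cases. So the rank is the multiplicity of Section 2.

Finally we compute cohomology on $\PP^2$. In $\mathcal C(-2)$ only the down-pointing triangles contribute, so $H^1(E(-2))=\Z^\triangledown$. In $\mathcal C(-1)$ the vertices do not contribute. Each edge identifies $x_jT'$, for a down-pointing $T'$, with the signed neighbor of $T'$ in direction $j$, or with $0$ if there is none. So $H^1(E(-1))=\Z^\vartriangle$, and multiplication by $x_1+x_2+x_3$ is $K$. The other cohomology groups of $E(-2)$ and $E(-1)$ vanish. The sequence $0\to E(-2)\to E(-1)\to E_\lambda(-1)\to0$ completes the proof. \epf

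\begin{lem}
\label{lcc}
Let $R$ be irreducible, and let $V'$ be a proper non-zero subspace of $V\otimes\C$. If $m'_\ell$ are the dimensions of the graded pieces of the induced flags, then $\sum m'_\ell\lambda_\ell<0$. Consequently, only the scalars preserve all three flags.
\end{lem}

{\it Proof.} We work over $\C$ with the bundle $E$ on $\PP^2$. The complex $\mathcal C(-3)$ shows that $H^2(E(-3))=0$.

We also have $H^0(E)=0$. Indeed, a homogeneous global cocycle of $\mathcal C^1$ belongs to a lattice vertex $p$, and is supported on the edges of the three up-pointing triangles at $p$. It vanishes on the edges opposite to $p$, because of the down-pointing triangles beyond them. On consecutive edges of a fan it takes equal values, with respect to $\mathcal L$. So on each fan it is a multiple of the coboundary of $p$ if $p\notin\du$. It is zero if $p\in\du$; at a puncture this is because the monodromy is $-1$.

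Let $F\subset E$ be the subsheaf of sections vanishing on $V'$, and let $N=E/F$. Then $\deg F=\sum m'_\ell\lambda_\ell$. Choose $V'$ to maximize $\deg F$, and suppose that $\deg F\geq0$.

All our sheaves are $\Z^3$-graded, and a homogeneous section or homomorphism is a monomial times a constant one. A non-zero section of $N(-1)$, or a non-zero map $F\to\cO(-1)$, would thus produce a subspace with a larger value of $\deg F$. This is impossible, since the two trivial subspaces give degree $0$. Hence $H^0(N(k))=0$ for $k\leq-1$ and, by Serre duality, $H^2(F(k))=0$ for $k\geq-2$.

So $H^1(F(-2))$ and $H^1(F(-1))$ embed in the corresponding groups for $E$. Being graded, they are spanned by a set $\mathcal D$ of down-pointing triangles and by a set $\mathcal U$ of up-pointing ones. The set $\mathcal U$ contains all neighbors of $\mathcal D$. For a torsion-free sheaf $X$ on $\PP^2$,
\[
\chi(X(k))-\chi(X(k-1))=\deg X+(k+1)\operatorname{rk}X .
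\]
This gives $|\mathcal D|-|\mathcal U|=\deg F\geq0$.

In an irreducible region, a proper non-empty set of down-pointing triangles has more neighbors than elements \cite[Theorem 4.1.1]{LP}. Thus $\deg F=0$, and $\mathcal D,\mathcal U$ are both empty or both full. If they are empty, then $\chi(F)=\operatorname{rk}F>0$, contradicting $H^0(E)=0$. If they are full, then $\chi(N(-3))=\operatorname{rk}N>0$, contradicting $H^2(E(-3))=0$.

For the last assertion, subtract an eigenvalue from a non-scalar endomorphism that preserves the flags. The sums $\sum m'_\ell\lambda_\ell$ for its kernel and its image are both negative. But they add up to at least $\sum m_\ell\lambda_\ell=0$. \epf

It remains to define the action of $S$. Let $V^-$ be defined like $V$, with the two orientations of triangles exchanged, and filter it by the half-planes $y_j\leq k$. Over $\C$, the intersection pairing between $V$ and $V^-$ is perfect.\footnote{ A puncture does not affect this, since a small circle around it has no homology with coefficients in $\mathcal L\otimes\C$.} Cycles in $y_j\geq k$ and in $y_j\leq k-1$ are disjoint, and by Lemma \ref{lcb} they span subspaces of complementary dimensions. So the flags of $V^-$ are dual to those of $V$.

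An element of $S$ lifts to $\mathcal L$, uniquely up to sign. The lift acts on $V\oplus V^-$, preserves or exchanges the summands, and preserves the pairing up to sign. Conjugation by it defines the action of $S$ on $\mathfrak{gl}(V\otimes\C)$, and this action permutes the $\fp_j$.

\section{Proof of Theorems \ref{tba} and \ref{tbb}}

{\it Proof of Theorem \ref{tbb}.} By Lemma \ref{lcc}, the map $\fg\to\bigoplus\fg/\fp_j$ is injective. So $\delta$ is the dimension of the $S$-invariant part of its cokernel, which proves the first two assertions. From now on $\delta=0$.

All regions of the shape of $R$ have the same integral flags, with the same action of $S$. There are finitely many possibilities for $c$ modulo $\Z^3$, and we fix one.

The group $S$ acts on vectors $\eta=(\eta_\ell)$ as it acts on the coordinates of lines, that is, by permutations and possibly an overall sign. Let $\fh$ be the complex space of invariant vectors with $\sum m_\ell\eta_\ell=0$, and let $\Lambda$ be its lattice of integer points. The vectors $\lambda$ of our regions lie in one coset of $\Lambda$ in $\fh$. Below, $\lambda$ ranges over this whole coset.

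\medskip
{\it Step 1: a linear family of differential equations.} By a {\it system with exponents} $\eta$ we mean a triple of $d\times d$ matrices with $A_1+A_2+A_3=0$, in which $A_j$ is diagonalizable with eigenvalues $\eta_\ell$ of multiplicities $m_\ell$. Here $\ell$ runs over the lines in direction $j$. A system defines the equation $dY=\sum_jA_j\frac{dx_j}{x_j}Y$ on $\PP^1$.

For $\eta\in\fh$, choose $A_j$ preserving the $j$th flag and acting on its graded pieces by the scalars $\eta_\ell$. Average the triple over $S$. Its sum then lies in $\fg^S$. Let $\mathfrak n_j$ be the nilradical of $\fp_j$. The sum map $\bigoplus\mathfrak n_j\to\fg$ is dual to $\fg\to\bigoplus\fg/\fp_j$, so it is onto, and we can use it to make the sum zero. We obtain an $S$-invariant triple $A(\eta)$ that is linear in $\eta$, with rational coefficients.

Call $\eta\in\fh$ {\it special} if one of the following is an integer:
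\begin{itemize}
\item $\eta_\ell-\eta_{\ell'}$, for distinct parallel lines $\ell,\ell'$;
\item $\sum\beta_\ell\eta_\ell$, where the $\beta_\ell$ are integers with $0\leq\beta_\ell\leq m_\ell$, and this linear form is not identically zero on $\fh$.
\end{itemize}
The special points form a union of rational hyperplanes, in finitely many directions.

If $\eta$ is not special, then $A(\eta)$ has irreducible monodromy. Indeed, for a proper non-zero invariant subbundle, the sum of the exponents $\sum\beta_\ell\eta_\ell$ is minus its degree. So this form vanishes on $\fh$, and the subbundle has degree $0$. It is therefore a constant subspace, on which the induced flags have multiplicities $\beta_\ell$. This contradicts Lemma \ref{lcc}, because the vector of $R$ lies in $\fh$.

\medskip
{\it Step 2: the determinants.} Consider a system with non-special exponents $\eta$. At $x_j=0$, with $\xi=x_j/x_{j+1}$, it has formal solutions
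\[
Y_\ell=\xi^{\eta_\ell}(\iota_\ell+O(\xi)),
\]
where $\iota_\ell$ is a basis of the eigenspace of $\eta_\ell$. Let $p$ be a row vector of degree $-1$ whose entries are combinations of the monomials $x^u$, $u\in c+\Z^3$. Expand
\[
x_{j+1}\,p\,Y_\ell=\sum_{r\in c_j+\Z}\kappa_{\ell,r}(p)\,\xi^{\eta_\ell+r}.
\]
For large $N$, restrict to the $p$ of order at least $-N$ at the three points, and set
\[
\Phi_\lambda(p)=\big(\kappa_{\ell,r}(p)\big)_{\ell,\ -N\leq r<\lambda_\ell}.
\]
This is a square matrix, since $\sum m_\ell\lambda_\ell=0$.

The conditions $\kappa_{\ell,r}=0$ for $r<\lambda_\ell$ define a vector bundle. If $\Phi_\lambda$ is invertible, this bundle is trivial in degree $0$. Let $\Gamma$ be the matrix whose rows are a basis of its sections. Then $\Gamma Y$ solves a system with exponents $\eta+\lambda$, the {\it Schlesinger transform} $T_\lambda$ of the given one.

Conversely, suppose that an invertible matrix $\Gamma$ of this form takes the given system to one with exponents $\eta+\lambda$. Then $\Gamma Y_\ell$ is the normalized local solution of the new system, up to a change of basis of the eigenspace. So $p'\Gamma$ satisfies the conditions exactly when $p'$ is regular everywhere. In degree $-1$ this forces $p'=0$, and $\Phi_\lambda$ is invertible. This characterization shows that the transforms compose additively. It also shows that they commute with the action of $S$, which permutes the $A_j$ and, for elements exchanging the orientations, replaces them by $-A_j^T$.

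Now take the system $A(\eta)$, and let $\iota_\ell$ lift an integral basis of the graded piece. Let $\tau(\eta;\lambda)$ be the determinant of $\Phi_\lambda$ on the $G_0$-invariant $p$, with respect to an integral basis. If $|G_0|=3$, only the functionals at $x_1=0$ are kept. This is a rational function of $\eta$ with poles only at special points. The ratios $\tau(\eta;\lambda)/\tau(\eta;\lambda')$ do not depend on $N$.

Fix a rational $\theta\in\fh$ that is not parallel to any special hyperplane. If $\lambda$ belongs to a region $R_\lambda$ of our shape with $\M_G(R_\lambda)>0$, then
\begin{equation}
\lim_{\varepsilon\to0}|\tau(\varepsilon\theta;\lambda)|=\M_G(R_\lambda)^\nu.
\label{eda}
\end{equation}
To see this, note that $A(\varepsilon\theta)=\varepsilon A(\theta)$, so the normalized solutions tend to the constants $\iota_\ell$. Up to a triangular change of coordinates that does not affect $|\det|$, the limit of $\Phi_\lambda$ is an integral map with kernel $H^0(E_\lambda(-1))$ and cokernel $H^1(E_\lambda(-1))$. By Lemmas \ref{lca} and \ref{lcb}, it is injective, with the same cokernel as $K$.

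This proves \eqref{eda} for trivial $G_0$. If $|G_0|=3$, then $K$ is a map between free $\Z[G_0]$-modules, so its cokernel is cohomologically trivial. The target of $\Phi_\lambda$ is free as well, so its source is cohomologically trivial. Taking invariants therefore preserves both short exact sequences. Both determinants equal the order of the invariant part of the cokernel, and \eqref{eda} follows.

Let $\Omega$ be the set of $\lambda$ for which $\Phi_\lambda$ is invertible for generic $\eta$. We have just seen that it contains the vectors of all our regions with $\M_G>0$.

\medskip
{\it Step 3: there are only finitely many transforms.} Let $\mathcal M$ be the variety of conjugacy classes of irreducible systems whose exponents lie in $\fh$ and are distinct in each direction. The map $\mathcal M\to\fh$ is smooth, since the sum map is a submersion onto $\fg$ at an irreducible triple. The finite group $S$ acts on its fibres, so the fixed locus $\mathcal M^S$ is smooth over $\fh$ too. Call a component of $\mathcal M^S$ {\it rigid} if it has relative dimension $0$. There are finitely many of them.

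The tangent space to a fibre of $\mathcal M$ is the middle cohomology of
\[
0\to\fg\to\bigoplus_j[\fg,A_j]\to\fg\to0,
\]
which is exact elsewhere. Each $[\fg,A_j]$ is an extension of $\fg/\fp_j$ by its dual $\mathfrak n_j$. At $A(\eta)$ the invariant part of the tangent space thus has dimension $2\delta=0$, and $A(\eta)$ lies on a rigid component. For $\lambda\in\Omega$ and generic $\eta$, the map $T_\lambda$ is an $S$-equivariant local isomorphism of $\mathcal M$ near $A(\eta)$. So $T_\lambda A(\eta)$ also lies on a rigid component.

We claim that each rigid component $Z$ is the closure of a family $B(\eta)$ that is linear in $\eta\in\fh$. Take a system $B^*$ in $Z$ whose exponents $\eta^*$ lie in no proper rational subspace of $\fh$. By Schur's lemma, $S$ acts on $\mathfrak{gl}_d$ so that the triple $B^*$ is invariant. Form flags from its eigenspaces, in the order of the lines.

Consider the triples with sum zero that preserve these flags and act on the graded pieces by scalars $\eta_\ell$. By duality, as in Step 1 (compare \cite{CB}), such a triple exists exactly when
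\[
\sum_\ell\eta_\ell\operatorname{tr}(\phi\,|\operatorname{gr}_\ell)=0
\]
for every endomorphism $\phi$ preserving the flags. It is enough to test the spectral projections of such $\phi$, and for these the traces are integers. So the admissible $\eta$ form a rational subspace. It contains $\eta^*$, hence all of $\fh$. Averaging over $S$, we find an invariant linear family with $B(\eta^*)=B^*$. It is a section of $\mathcal M^S$ through a point of $Z$, and it is dense in $Z$ by dimension. The claim follows.

For $\lambda\in\Omega$, the system $T_\lambda A(\eta-\lambda)$ has exponents $\eta$. It also carries a linear action of $G_0$, coming from the action on the rows of $\Gamma$. Write $\lambda\sim\lambda'$ if the systems for $\lambda$ and $\lambda'$ are $G_0$-equivariantly isomorphic for generic $\eta$. Two actions of $G_0$ on an irreducible system differ by a character. Hence, by the claim, there are finitely many equivalence classes.

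For $v\in\Lambda$, whether $\lambda+v$ lies in $\Omega$ and is equivalent to $\lambda$ depends only on the class of $\lambda$, because $T_{\lambda+v}=T_vT_\lambda$. So each class is a coset of a sublattice of $\Lambda$.

\medskip
{\it Step 4: the determinants split into linear factors.} Let $\lambda\in\Omega$, and let $B$ be the linear family with $T_\lambda A(\eta)\cong B(\eta+\lambda)$ for generic $\eta$. Consider the equation
\[
d\Gamma=\sum_j\big(B_j(\eta+\lambda)\Gamma-\Gamma A_j(\eta)\big)\frac{dx_j}{x_j}
\]
for a matrix $\Gamma$ of degree $0$ with poles of bounded order. It is a finite linear system with coefficients polynomial in $\eta$. It has a non-zero solution for generic $\eta$, and therefore for every $\eta$.

If $\eta$ is not special, this solution is invertible, since the monodromy of $A(\eta)$ is irreducible. By Step 2, $\Phi_\lambda$ is then invertible. Thus all zeros and poles of $\tau(\,\cdot\,;\lambda)$ are special. It follows that $\tau(\,\cdot\,;\lambda)$ is a constant times a product of powers of rational linear factors.

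\medskip
{\it Step 5: hyperfactorials.} Fix a class $\lambda^0+\Lambda_0$, where $\lambda^0$ is the vector of a region with $\M_G>0$. For $\lambda$ in this class and $v,w\in\Lambda_0$ we have, up to sign,
\begin{equation}
\frac{\tau(\eta;\lambda+v+w)\,\tau(\eta;\lambda)}{\tau(\eta;\lambda+v)\,\tau(\eta;\lambda+w)}=f_{v,w}(\eta+\lambda),
\label{edb}
\end{equation}
with $f_{v,w}$ independent of $\lambda$. Indeed, the left side does not depend on the bases chosen. Multiplication by $\Gamma$ turns the functionals $\kappa_{\ell,\lambda_\ell+r}$ of $A(\eta)$ into the functionals $\kappa_{\ell,r}$ of $T_\lambda A(\eta)$, up to a change of basis independent of $r$. So the left side is determined by $v$, $w$ and the equivariant system $T_\lambda A(\eta)$. Within our class, that system depends only on $\eta+\lambda$.

By Step 4, each $f_{v,w}$ is a product of powers of linear factors. By \eqref{edb}, up to sign,
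\[
f_{v,w}=f_{w,v},\qquad f_{v+v',w}(\eta)=f_{v,w}(\eta)f_{v',w}(\eta+v).
\]
Group the factors into orbits under translation by $\Lambda_0$. Only finitely many orbits occur, as $\Lambda_0$ is finitely generated. A factor that is invariant under $\Lambda_0$ has an exponent bilinear in $v$ and $w$.

Any other orbit consists of the factors $\beta(\eta)+b+k$, $k\in\Z$, where $\beta$ is normalized so that $\beta(\Lambda_0)=\Z$. Let $n_{v,w}(z)$ be the Laurent polynomial whose coefficient of $z^k$ is the exponent of the $k$th factor in $f_{v,w}$. Then
\[
n_{v+v',w}=n_{v,w}+z^{\beta(v)}n_{v',w}.
\]
The left side is symmetric in $v$ and $v'$. Choosing $v_0$ with $\beta(v_0)=1$, we deduce that
\begin{equation}
n_{v,w}=\frac{z^{\beta(v)}-1}{z-1}\cdot\frac{z^{\beta(w)}-1}{z-1}\cdot n_{v_0,v_0}.
\label{edc}
\end{equation}

Let $U(\lambda)$ be the absolute value of the leading coefficient, as $\varepsilon\to0$, of $\tau(\varepsilon\theta;\lambda)/\tau(\varepsilon\theta;\lambda^0)$. By \eqref{eda}, $U$ is a constant multiple of $\M_G^\nu$ on the vectors of our regions in this class. Take leading coefficients in \eqref{edb}. By \eqref{edc}, there are finitely many $\beta_i$, $b_i$ and integers $k_i$ such that the second differences of
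\[
\log U(\lambda)-\sum_ik_i\log\Psi_i(\beta_i(\lambda)+b_i)
\]
do not depend on $\lambda$. Here $\Psi_i$ is a positive function on a coset of $\Z$ such that $\Psi_i(y+2)\Psi_i(y)/\Psi_i(y+1)^2$ equals $|y|$ for $y\neq0$, and $|\beta_i(\theta)|$ for $y=0$.

The displayed expression is therefore a polynomial of degree at most two. On each of the half-lines $y\geq1$ and $y\leq1$, the function $\h(|y-1|)$ satisfies the same recurrence as $\Psi_i$. So there the two differ by the exponential of an affine function. Subdividing the class by the hyperplanes $\beta_i(\lambda)+b_i=1$ and taking the $\nu$th root, we obtain \eqref{eba}. \epf

{\it Proof of Theorem \ref{tba}.} Let $\rho$ be a lift of the half-turn to $\mathcal L$. Its square is the monodromy along a centrally symmetric loop around the center. The non-central faces inside such a loop come in pairs. So $\rho^2=-1$ in case (a). In case (b) we have $\rho^2=1$, because a central face has $2k$ edges with $k$ odd.

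The half-turn preserves the orientation of the plane, and the intersection pairing is skew. Hence the form $(a,a')\mapsto a\cdot\rho a'$ on $V\otimes\C$ is symmetric in case (a) and skew in case (b). Use upper signs for (a) and lower signs for (b). Then $\fg^S$ is orthogonal or symplectic, of dimension $(d^2\mp d)/2$.

Each $\fp_j^S$ is a parabolic subalgebra of $\fg^S$. Its Levi factor has a summand $\mathfrak{gl}_{m_\ell}$ for each line with $\lambda_\ell>0$, and an orthogonal or symplectic summand for the line through the center. The three Levi factors thus have total dimension $(\sum m_\ell^2\mp m_0)/2$. The codimension of a parabolic subalgebra is half that of its Levi factor, so
\[
4\delta=d^2\mp d-\sum_\ell m_\ell^2\pm m_0 .
\]
The statement now follows from Theorem \ref{tbb}. \epf

\section{Proof of Theorem \ref{tbc}}

The flags of the star-cored hexagon are orthogonal flags of rank $6$. We will show that they are the exterior square of flags of rank $4$, and evaluate the determinant of the latter.

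Two lemmas are needed. The first is an integral form of the fact that $\Lambda^2\C^4$ has Dynkin index $2$. Its proof uses Langton's elementary modifications \cite{Lan}.

\begin{lem}
\label{lea}
Let $W$ be a vector bundle of rank $4$ on $\PP^1$ over $\Z$ that is trivial over $\mathbb Q$. Then $|H^1((\Lambda^2W)(-1))|=|H^1(W(-1))|^2$.
\end{lem}

{\it Proof.} Localize at a prime $p$. If $W$ is trivial modulo $p$, both groups vanish. Otherwise its reduction has a quotient line bundle $N$ of degree $-k<0$, with kernel $N'$ of rank $3$ and degree $k$.

Let $W'=\ker(W\to N)$. This is again a vector bundle trivial over $\mathbb Q$, and $\Lambda^2W/\Lambda^2W'\cong N\otimes N'$ has degree $-2k$. None of $W$, $W'$ and their exterior squares has sections after twisting by $-1$. So passing from $W$ to $W'$ lowers the length of $H^1(W(-1))$ by $-\chi(N(-1))=k$. It lowers the length of $H^1((\Lambda^2W)(-1))$ by $-\chi((N\otimes N')(-1))=2k$. The result follows by induction on the first length. \epf

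The second lemma is classical apolarity, with the constants kept. Let $P$ be the lattice of binary forms of degree $D-1$ on $\PP^1$. For $a=1,\dotsc,q$, let $z_a$ be one of $x_1,x_2,x_3$, and let $0\leq e_a\leq D$. Write $(z_a^{e_a})\subset P$ for the forms divisible by $z_a^{e_a}$. For a direct summand $X\subset\Z^q$ of rank $r$, with $\sum e_a=rD$, set
\[
\Delta(X;e)=\Big|\det\Big(X\otimes P\to\bigoplus_aP/(z_a^{e_a})\Big)\Big|.
\]

\begin{lem}
\label{leb}
We have $\displaystyle\Delta(X;e)=\Delta(X^\perp;D-e)\,\h(D)^{2r-q}\prod_{a=1}^q\frac{\h(D-e_a)}{\h(e_a)}$.
\end{lem}

{\it Proof.} The $SL_2(\Z)$-invariant pairing on $P$ is given by $\langle x^iy^j,x^jy^i\rangle=(-1)^ii!\,j!$, with all other pairs of monomials orthogonal. Its determinant is $\pm\h(D)^2$. The submodule $(z_a^{D-e_a})$ annihilates $(z_a^{e_a})$, and it pairs with $P/(z_a^{e_a})$ with determinant
\[
\pm\prod_{i<e_a}i!\,(D-1-i)!=\pm\frac{\h(e_a)\h(D)}{\h(D-e_a)}.
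\]
Consider the pairing between $X\otimes P$ and $\bigoplus_a(z_a^{D-e_a})$. Its determinant is $\pm\Delta(X;e)$ times the product of these $q$ numbers. It is also $\pm\h(D)^{2r}$ times the determinant of the map $\bigoplus_a(z_a^{D-e_a})\to(\Z^q/X^\perp)\otimes P$. That map has the same cokernel as the one defining $\Delta(X^\perp;D-e)$. Comparing the two expressions proves the lemma. \epf

{\it Proof of Theorem \ref{tbc}.} Indices are taken modulo $3$. The set $\du$ consists of six arcs. Three are the outer sides $O_j$ on the lines $y_j=-n_j$. The other three are the boundaries $I_j$ of the tips of the triangle $\{y_j\leq s_j\}$, with $I_j$ facing $O_j$.

Let $r_j$ be a radial path from $I_j$ to $O_j$. Let $g_j$ be the path from $I_{j+1}$ to $I_{j+2}$ around the tip of the other triangle that lies between them. These six paths form a basis of $V$. Since the monodromy around the hole is $-1$, we can choose their signs so that the side on $y_j=n_j$ represents $o_j=g_j+r_{j+1}+r_{j+2}$. The $j$th flag, at the levels $n_j$, $s_j$ and $-s_j$, is
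\begin{equation}
\langle o_j\rangle\subset\langle g_j,r_{j+1},r_{j+2}\rangle\subset\langle g_1,g_2,g_3,r_{j+1},r_{j+2}\rangle .
\label{eea}
\end{equation}
Indeed, these paths can be drawn in the corresponding half-planes, and they span direct summands of the ranks given by Lemma \ref{lcb}.

Let $J$ be the lattice with basis $\varphi_1,\varphi_2,\varphi_3,\psi$, and put $\varphi'_j=\psi+\varphi_{j+1}$. Identify $V$ with $\Lambda^2J$ by
\[
r_j=\varphi_{j+1}\wedge\varphi_{j+2},\qquad g_j=\varphi_j\wedge(\psi+\varphi_{j+2}).
\]
Then $o_j=\varphi_j\wedge\varphi'_j$, and the other two terms of \eqref{eea} are $\varphi_j\wedge J$ and $\langle\varphi_j,\varphi'_j\rangle\wedge J$.

Let $W\subset J^*\otimes\cO(D)$ be the subsheaf of sections whose values on $\varphi_j$ and $\varphi'_j$ vanish at $x_j=0$ to orders at least $n_j+s_j$ and $n_j-s_j$. The orders defining $\Lambda^2W$ at $x_j=0$ are then $2n_j$, $n_j+s_j$, $n_j-s_j$ and $0$, along the flag \eqref{eea}. So division by $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ identifies $\Lambda^2W$ with $E_\lambda$. By Lemmas \ref{lca}, \ref{lcb} and \ref{lea},
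\[
\M_\odot(R(n;s))=|H^1(W(-1))|,
\]
provided that this group is finite.

Its order is $\Delta(J^*;e)$, where $J^*$ is embedded in $\Z^6$ by the six vectors $\varphi_j,\varphi'_j$, and the $e_a$ are the numbers $n_j\pm s_j$. Lemma \ref{leb}, with $r=4$ and $q=6$, gives
\[
\Delta(J^*;e)=\Delta((J^*)^\perp;D-e)\,\h(D)^2\prod_{j=1}^3\frac{\h(D-n_j+s_j)\h(D-n_j-s_j)}{\h(n_j+s_j)\h(n_j-s_j)}.
\]

The lattice $(J^*)^\perp$ consists of the relations $\sum t_j(\varphi'_j-\varphi_{j+1})=0$ with $t_1+t_2+t_3=0$. The conditions at $x_j=0$ ask that $t_{j-1}$ vanish to order $D-n_j-s_j$, and $t_j$ to order $D-n_j+s_j$. Since $t_{j-1},t_j$ are coordinates on this lattice, we can divide by $\prod_jx_j^{D-n_j-s_j}$ without changing the sheaf, and hence without changing $\Delta$.

What remains is the lattice $\{t_1+t_2+t_3=0\}\subset\Z^3$, with $s$ in place of $D$ and with orders $2s_j$. A second use of Lemma \ref{leb} gives the factor $\h(s)\prod_j\h(s-2s_j)/\h(2s_j)$, times the determinant for a lattice of rank one. The sheaf for the latter is $\cO(-1)$, so that determinant is $1$. In particular $H^1(W(-1))$ is finite, and \eqref{ebc} follows. \epf

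\section{Concluding remarks}

We have shown that a rotation class of tilings has a product formula whenever the flags of the region are rigid under its symmetry group. For a region with a central hole, $\M$ and $\M_\odot^2$ are the same determinant for two choices of monodromy, one giving symplectic flags and the other orthogonal ones. Fern-cored hexagons are rigid in both senses. Star-cored hexagons are rigid only in the second.

Our results stop short in three ways. Theorem \ref{tbb} proves that a formula of the form \eqref{eba} exists, but it does not give the $L_i$ and $k_i$ in closed form. We have not proved a converse. Finally, reflections may be used to obtain rigidity, but we do not count the tilings invariant under them.

It would be interesting to extend the method to the six symmetry classes that involve reflections, and to find a bijective explanation for the exterior square behind Theorem \ref{tbc}.

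\end{document}
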